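\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\sfA}{\mathsf A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\mathrm{pt}}
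\newcommand{\rmod}{\text{mod-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Proj}{Proj}

\title{\textbf{Partial tilting bundles, stability, and rationality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the rationality criteria of Brown and Shipman. Their assumption that a bundle generates the derived category is replaced by an optimal numerical bound, and stability is required at only one point. In particular, a surface of Picard number $\rho$ with a strong exceptional collection of $\rho+1$ line bundles is rational. We also determine when a tilting bundle on a surface admits a compatible stability function, and show that some tilting bundles admit none.
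\end{abstract}

\section{Introduction}
A vector bundle $\cE$ on a variety $X$ attaches to each point $p$ a module $M_p=\Hom(\cE,\cO_p)$ over the algebra $\sfA=\End(\cE)$. This article studies what the stability of these modules says about $X$. Throughout, $X$ is a smooth complex projective surface and $\rho(X)$ is its Picard number.

Suppose that $\cE$ is a \emph{tilting bundle}: it has no higher self-extensions and generates the bounded derived category $\bD(X)$. A homomorphism $\theta:K_0(\sfA)\to\Z$ is \emph{compatible} with $\cE$ if every $M_p$ is $\theta$-stable. Brown and Shipman \cite[Thm B]{BS} proved that the existence of a compatible $\theta$ has two consequences: $X$ is rational, and $\coh(X)$ and $\rmod\sfA$ have a common tilt defined by weak central charges. They also proved that a full strong exceptional collection of line bundles forces rationality \cite[Thm C]{BS}.

The latter theorem has since been extended in two ways. Zhang \cite[Thm 7.3]{Zh} replaced fullness by the assumption that the collection has the maximal length $\rho(X)+2$. Lin and Zhang \cite{LZ1,LZ2} kept fullness but removed strongness, and allowed one member of the collection to be arbitrary. In dimension four, on the other hand, a tilting bundle does not imply rationality \cite{LZZ}. Our first result concerns bundles that need not generate, even numerically.

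\begin{definition*}
A \emph{partial tilting bundle} is a nonzero vector bundle $\cE$ with $\Ext^i(\cE,\cE)=0$ for $i>0$. We write $n(\cE)$ for the dimension of the subspace of $H^*(X,\Q)$ spanned by the Chern characters of its direct summands.
\end{definition*}

A tilting bundle has $n(\cE)=\rho(X)+2$. So the following theorem weakens both hypotheses of the rationality criterion in \cite[Thm B]{BS}. Theorem \ref{thm:main} gives a more precise version.

\begin{introthm}\label{A}
Let $\cE$ be a partial tilting bundle on $X$ with $n(\cE)>\rho(X)$. If $M_p$ is $\theta$-stable for one point $p$ and one $\theta$, then $X$ is rational.
\end{introthm}

For line bundles no stability assumption is needed, and we obtain the exact length at which a strong collection forces rationality.

\begin{introthm}\label{B}
If $X$ has a strong exceptional collection of $\rho(X)+1$ line bundles, then $X$ is rational. For every $\rho\geq1$ there is a surface of general type and Picard number $\rho$ with a strong exceptional collection of $\rho$ line bundles.
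\end{introthm}

Without generation there is no derived equivalence, so the comparison of t-structures used in \cite{BS} is unavailable. We work instead with determinantal semi-invariants, and show that on an irrational surface a nonzero one can vanish only along curves contracted in the minimal model.

We then turn to the second conclusion of \cite[Thm B]{BS}. Brown and Shipman leave open whether a compatible $\theta$ always exists, a problem that goes back to Bergman and Proudfoot \cite{BP}. We first show that their hypothesis and their conclusion are both equivalent to a single inequality between slopes.

\begin{introthm}\label{C}
For a tilting bundle $\cE$ on $X$ the following are equivalent.
\begin{enumerate}
\item There is a $\theta$ compatible with $\cE$.
\item There is an ample divisor $H$ with $\mu^H_{\max}(\cE)-\mu^H_{\min}(\cE)<-K_X\cdot H$.
\item The equivalence $\RHom(\cE,-)$ identifies, up to shift, the tilts of $\coh(X)$ and $\rmod\sfA$ at suitable weak central charges.
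\end{enumerate}
\end{introthm}

The implication (1)$\Rightarrow$(3) is due to Brown and Shipman. Using (2), we answer their question in the negative.

\begin{introthm}\label{D}
There is a toric surface with a full strong exceptional collection of eight line bundles whose direct sum has no compatible $\theta$. There is also a rational surface with a tilting bundle $\cE$ such that no tilting bundle on it with endomorphism algebra isomorphic to $\End(\cE)$ has a compatible $\theta$.
\end{introthm}

We have not been able to remove the stability assumption from Theorem \ref{A} for bundles of higher rank, and all of our results are confined to surfaces.

\section{Preliminaries}
We take classes of sheaves, via the Chern character, in $\Q\oplus\NS(X)_\Q\oplus\Q$, and write $\pt$ for the class of $\cO_p$. By Riemann--Roch, the Euler form satisfies
\begin{equation}\label{eq:euler}
\chi(a,\pt)=\chi(\pt,a)=\rk a,\qquad \chi(a,b)=-c_1(a)\cdot c_1(b)\ \text{ if }\rk a=\rk b=0.
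\end{equation}

Let $\cE$ be a partial tilting bundle. Since $\cO_X$ is a summand of $\cE^\vee\otimes\cE$, we have $p_g(X)=q(X)=0$. Removing repeated summands replaces $\sfA$ by a Morita equivalent algebra. So when discussing stability we assume that $\cE=\bigoplus\cE_i$ with the $\cE_i$ indecomposable and pairwise non-isomorphic. Let $\add\cE$ be the category of finite direct sums of the $\cE_i$. The functor $\Hom(\cE,-)$ identifies it with the projective objects of $\rmod\sfA$, the category of finite dimensional right modules. For $\cP\in\add\cE$ and a module $M$, put
\[ M(\cP)=\Hom_\sfA(\Hom(\cE,\cP),M),\qquad \theta_\cP(M)=\dim M(\cP).\]
Thus $M_p(\cP)=\Hom(\cP,\cO_p)$. Every homomorphism $\theta:K_0(\sfA)=K_0(\rmod\sfA)\to\Z$ is uniquely of the form $\sum a_i\theta_{\cE_i}$.

A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\leq0$ for all submodules $M'$. It is \emph{$\theta$-stable} if moreover the inequality is strict for $0\neq M'\neq M$. We say that a map $\phi:\cP_1\to\cP_0$ in $\add\cE$ has \emph{weight} $\theta_{\cP_0}-\theta_{\cP_1}$. If this weight vanishes on $M_p$, then the determinant $c_\phi$ of $M(\cP_0)\to M(\cP_1)$ is a semi-invariant function on the variety of modules with the dimension vector of $M_p$. Its value on the family $(M_p)_{p\in X}$ is the section $\det\phi$.

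\begin{thm}[\cite{Ki,SvdB}]\label{thm:SI}
Suppose that $\theta(M_p)=0$. Let $R_m$ be the space of semi-invariants of weight $m\theta$ on the variety of modules with the dimension vector of $M_p$.
\begin{enumerate}
\item Such a module is $\theta$-semistable if and only if some element of some $R_m$, $m>0$, does not vanish on it. Two semistable modules have the same image in $\Proj\bigoplus R_m$ if and only if they have the same stable composition factors.
\item The space $R_m$ is spanned by the $c_\phi$ with $\phi$ of weight $m\theta$.
\end{enumerate}
\end{thm}

Part (2) is proved in \cite{SvdB} for path algebras. It passes to their quotients because, in characteristic zero, semi-invariants extend from closed invariant subvarieties.

Next we recall the tilts of \cite{BS}. A \emph{weak central charge} on a Noetherian Abelian category is an additive function $\vartheta+i\psi$ such that $\psi\geq0$, and $\vartheta\geq0$ on objects with $\psi=0$. It defines a torsion pair $(\bT,\bF)$: an object lies in $\bT$ if $\vartheta$ is positive on each nonzero quotient that has no nonzero subobject with $\psi=0$. The corresponding \emph{tilt} is the heart generated under extensions by $\bF[1]$ and $\bT$.

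For a nef class $H\in\NS(X)_\R$ let $\mu^H=H\cdot c_1/\rk$. We write $\mu^H_{\max}(\cE)$ for the largest slope of a nonzero subsheaf, and $\mu^H_{\min}(\cE)=-\mu^H_{\max}(\cE^\vee)$ for the smallest slope of a nonzero torsion-free quotient. These extrema are attained for every real nef class \cite[\S2]{GKP}. For $s\in\R$, let $\bT_{H,s}$ consist of the sheaves whose nonzero torsion-free quotients have slope $>s$. Let $\bF_{H,s}$ consist of the torsion-free sheaves whose nonzero subsheaves have slope $\leq s$. The resulting tilt $\cB_{H,s}$ is the one defined by the weak central charge $(H\cdot c_1-s\rk)+i\rk$.

\begin{lem}\label{lem:charges}
If $q(X)=0$, the tilt of $\coh(X)$ at any weak central charge is either $\coh(X)$ or one of the $\cB_{H,s}$.
\end{lem}
\begin{proof}
Let $f$ be a real additive function that is non-negative on torsion sheaves. If $C$ is a smooth curve through $p$, then $f(\cO_C(mp))=f(\cO_C)+mf(\cO_p)\geq0$ for all $m\in\Z$, so $f(\cO_p)=0$. Hence $f$ depends only on rank and determinant, and $f=H\cdot c_1-s\rk$ with $H$ nef. If $f$ is also non-negative on all line bundles, then $H=0$. This shows that $\psi=c\rk$ with $c\geq0$, and then that $\vartheta=H\cdot c_1-s\rk$ with $H$ nef. The tilt is $\coh(X)$ if $c=0$ and $\cB_{H,s}$ otherwise.
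\end{proof}

We end with a numerical statement. It is modelled on the linear relations in the toric systems of Hille and Perling \cite{HP11}.

\begin{lem}\label{lem:numerical}
Let $v_1,\dots,v_m$ be classes of rank one with $\chi(v_k,v_k)>0$ for all $k$ and $\chi(v_l,v_k)=0$ for $l>k$. If the $c_1(v_k)$ lie in a negative definite subspace of $\NS(X)_\Q$, then $\pt$ is not in the span of the $v_k$.
\end{lem}
\begin{proof}
Suppose that $\pt=\sum x_kv_k$, and put $y_k=x_1+\dots+x_k$. Taking ranks gives $y_m=0$. By \eqref{eq:euler},
\[ 1=\chi(\pt,v_1)=x_1\chi(v_1,v_1),\qquad 1=\chi(v_m,\pt)=x_m\chi(v_m,v_m).\]
So $y_1>0>y_{m-1}$, and there is an index $1<k<m$ with $y_{k-1}>0\geq y_k$. Write $\pt=u+w$, where
\[ u=\sum_{i<k}x_iv_i-y_{k-1}v_k,\qquad w=y_kv_k+\sum_{i>k}x_iv_i.\]
Both classes have rank zero and $c_1(w)=-c_1(u)$. Therefore
\[ c_1(u)^2=\chi(w,u)=-y_ky_{k-1}\chi(v_k,v_k)\geq0.\]
It follows that $c_1(u)=0$, so $u$ and $w$ are multiples of $\pt$. But $\chi(v_m,u)=\chi(w,v_1)=0$. Thus $u=w=0$, a contradiction.
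\end{proof}

\section{Rationality}
In the next three lemmas, $X$ is irrational and $\cE$ is a partial tilting bundle on $X$. Since $q(X)=0$, the surface $X$ is not ruled. So there is a birational morphism $\pi:X\to Y$ to a smooth projective surface with $K_Y$ nef. Let $U\subset X$ be the complement of the curves contracted by $\pi$. It is isomorphic to the complement of a finite subset of $Y$. Hence
\begin{equation}\label{eq:U}
H^0(U,\cO_U)=\C,\qquad H^0(U,\omega_U)=0.
\end{equation}
The following lemma is the main step.

\begin{lem}\label{lem:key}
If a map $\phi:\cP_1\to\cP_0$ in $\add\cE$ is invertible at one point of $X$, then it is invertible on all of $U$.
\end{lem}
\begin{proof}
The map $\phi$ is injective and its cokernel $\cN$ has support of dimension at most one. Put $\cG=\cP_0^\vee\otimes\cN$. The quotient map $\cP_0\to\cN$ is a section $\sigma\in H^0(\cG)$, and it suffices to show that $\sigma|_U=0$. Consider the exact sequence
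\[ 0\to\cP_0^\vee\otimes\cP_1\to\cP_0^\vee\otimes\cP_0\to\cG\to0.\]
Since $\Ext^1(\cP_0,\cP_0)=\Ext^2(\cP_0,\cP_1)=0$, we have $H^1(\cG)=0$. Now twist by $\omega_X$. Serre duality and the vanishing of $\Ext^2(\cP_0,\cP_0)$ and $\Ext^1(\cP_1,\cP_0)$ give $H^0(\cG\otimes\omega_X)=0$.

Write $K_X=\pi^*K_Y+R$, with $R$ effective and disjoint from $U$. Let $\cG'$ be the image of $\pi_*\cG\to\pi_*(\cG(R))$. The group $H^1(\pi_*\cG)$ embeds in $H^1(\cG)$. It surjects onto $H^1(\cG')$, because the supports have dimension at most one. So $H^1(\cG')=0$. Also $\cG'\otimes\omega_Y$ is a subsheaf of $\pi_*(\cG\otimes\omega_X)$, so it has no sections. As $K_Y$ is nef,
\[ h^0(\cG')=\chi(\cG')=\chi(\cG'\otimes\omega_Y)-K_Y\cdot c_1(\cG')\leq0.\]
Thus $\sigma$ maps to zero in $\cG'$. The map $\pi_*\cG\to\cG'$ is an isomorphism over $\pi(U)$, so $\sigma|_U=0$.
\end{proof}

\begin{lem}\label{lem:trivial}
If $M_p$ is $\theta$-stable for some $p\in X$, then there is a line bundle $\cL$ on $X$ such that $(\cE\otimes\cL)|_U$ is trivial.
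\end{lem}
\begin{proof}
Write $\theta=\sum a_i\theta_{\cE_i}$ and $\Lambda=\bigotimes(\det\cE_i)^{a_i}$. Evaluation on the family $(M_q)_{q\in X}$ gives linear maps $R_m\to H^0(\Lambda^m)$. By Theorem \ref{thm:SI}, the image is spanned by sections $\det\phi$. By Lemma \ref{lem:key}, each of these is either zero or nowhere zero on $U$. So by \eqref{eq:U} the image has dimension at most one. For some $m>0$ it contains a section that does not vanish at $p$. Hence every $M_q$ with $q\in U$ is semistable, and has the same image in $\Proj\bigoplus R_m$ as $M_p$. Since $M_p$ is stable, $M_q\cong M_p$.

The bundle $\cE^\vee$ is a sheaf of $\sfA$-modules with fibres $M_q$. The sheaf $\cL_U$ of $\sfA$-linear maps $M_p\otimes\cO_U\to\cE^\vee|_U$ is the kernel of a map of vector bundles. The kernel of that map on the fibre at $q$ is $\Hom_\sfA(M_p,M_q)\cong\C$. So the map has constant rank, $\cL_U$ is a line bundle, and the evaluation map $M_p\otimes\cL_U\to\cE^\vee|_U$ is an isomorphism on every fibre. Let $\cL$ be any extension of $\cL_U$ to a line bundle on $X$.
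\end{proof}

Our last lemma uses the Harder--Narasimhan filtration of a rigid sheaf, as in the work of Kuleshov and Orlov on del Pezzo surfaces \cite{KO}. Here the necessary vanishing of $\Ext^2$ comes from \eqref{eq:U}.

\begin{lem}\label{lem:bound}
If $\cE|_U$ is trivial, then $n(\cE)\leq\rho(X)-\rho(Y)+1$.
\end{lem}
\begin{proof}
Let $\cH$ be the category of torsion-free sheaves on $X$ whose restriction to $U$ is a trivial bundle. By \eqref{eq:U}, a morphism in $\cH$ is given on $U$ by a constant matrix. So its kernel, its image, the saturation of its image, and the torsion-free part of its cokernel all lie in $\cH$. For $\cF,\cF'\in\cH$, restriction to $U$ shows that $\Hom(\cF',\cF\otimes\omega_X)=0$. Therefore
\begin{equation}\label{eq:ext2}
\Ext^2(\cF,\cF')=0.
\end{equation}

Choose ample divisors $H_1,\dots,H_\rho$ that form a basis of $\NS(X)_\Q$. For nonzero $\cF\in\cH$ put
\[ \nu(\cF)=\frac1{\rk\cF}\bigl(H_1\cdot c_1(\cF),\dots,H_\rho\cdot c_1(\cF),\chi(\cF)\bigr),\]
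and order these vectors lexicographically. Note that $\nu(\cF)$ determines $[\cF]/\rk\cF$, and that saturating a subsheaf does not decrease $\nu$. On the subsheaves in $\cH$ of a fixed object, each coordinate of $\nu$ has bounded denominators and is bounded above. For the last coordinate this holds because $\chi(\cF)\leq h^0(\cF)\leq\rk\cF$ by \eqref{eq:U} and \eqref{eq:ext2}. So $\nu$ attains a maximum on these subsheaves. The usual construction now gives every object of $\cH$ a unique Harder--Narasimhan filtration in $\cH$. Write that of $\cE$ as
\[ \cE=\cF_1\supset\cF_2\supset\dots\supset\cF_{m+1}=0,\]
with $\nu$-semistable factors $\cG_k=\cF_k/\cF_{k+1}$ and $\nu(\cG_1)<\dots<\nu(\cG_m)$.

By \eqref{eq:ext2}, each group $\Ext^1(\cF_l,\cE/\cF_k)$ is a quotient of $\Ext^1(\cE,\cE)=0$. Hence
\[ a_{l,k}:=\chi(\cF_l,\cE/\cF_k)=\dim\Hom(\cF_l,\cE/\cF_k).\]
This number is zero for $k\leq l$ and positive for $k=l+1$. Since
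\[\chi(\cG_l,\cG_k)=a_{l,k+1}-a_{l,k}-a_{l+1,k+1}+a_{l+1,k},\]
the classes $v_k=[\cG_k]/\rk\cG_k$ satisfy $\chi(v_k,v_k)>0$, and $\chi(v_l,v_k)=0$ for $l>k$. Their first Chern classes lie in the span $W$ of the curves contracted by $\pi$. This space is negative definite of dimension $\rho(X)-\rho(Y)$. By Lemma \ref{lem:numerical}, the $v_k$ span a proper subspace of $\Q\oplus W\oplus\Q$. Finally, Harder--Narasimhan filtrations are compatible with direct sums. So the class of every summand of $\cE$ lies in the span of the $v_k$.
\end{proof}

Tensoring by a line bundle does not change $n(\cE)$. Lemmas \ref{lem:trivial} and \ref{lem:bound} therefore prove the following theorem. It implies Theorem \ref{A} because $\rho(Y)\geq1$.

\begin{thm}\label{thm:main}
Let $\cE$ be a partial tilting bundle on an irrational surface $X$ with minimal model $Y$. Suppose that $M_p$ is $\theta$-stable for some $p$ and $\theta$. Then, away from the curves contracted by $X\to Y$, the bundle $\cE$ is a direct sum of copies of one line bundle. Moreover,
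\[ n(\cE)\leq\rho(X)-\rho(Y)+1.\]
\end{thm}

\begin{example}\label{ex:sharp}
The bound is attained for every possible $Y$. Let $Y$ be any minimal irrational surface with $p_g=q=0$. Blow up distinct points $y_1,\dots,y_e$, with exceptional curves $E_1,\dots,E_e$. The derived pushforward of $\cO(E_i)$ is $\cO_Y$. For $j\neq i$, the derived pushforwards of $\cO(-E_i)$ and $\cO(E_j-E_i)$ both equal the ideal sheaf of $y_i$, which has no cohomology. So $\cO,\cO(E_1),\dots,\cO(E_e)$ is a strong exceptional collection of length $\rho(X)-\rho(Y)+1$. For $p\notin\bigcup E_i$, the module $M_p$ is stable for $\sum_i(\theta_{\cO(E_i)}-\theta_\cO)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cL_1,\dots,\cL_n$ be a strong exceptional collection with $n>\rho(X)$, and put $\cE=\bigoplus\cL_i$. The matrix $\chi(\cL_i,\cL_j)$ is unitriangular, so $n(\cE)=n$. Write $D_i=c_1(\cL_i)$ and $d_i=-K_X\cdot D_i$. For $i<j$, Riemann--Roch and $\chi(\cL_j,\cL_i)=0$ give
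\[ \dim\Hom(\cL_i,\cL_j)=d_j-d_i=(D_j-D_i)^2+2.\]
If all the $d_i$ were equal, the Gram matrix of the classes $D_{i+1}-D_i$ would be the negative of the Cartan matrix of type $A_{n-1}$. Then $\NS(X)_\Q$ would contain a negative definite subspace of dimension $n-1\geq\rho(X)$, which is impossible.

So the graph with an edge $i\to j$ whenever $d_i<d_j$ is connected. Choose a nonzero map $\cL_i\to\cL_j$ for each edge, and a point $p$ where none of them vanishes. Put $\theta=\sum_{i\to j}(\theta_{\cL_j}-\theta_{\cL_i})$. A submodule $M'\subset M_p$ is the sum of the lines $M_p(\cL_i)$ for $i$ in some set $I$. For every edge $i\to j$, if $j\in I$ then $i\in I$. Thus $-\theta(M')$ is the number of edges between $I$ and its complement. By connectedness, $M_p$ is $\theta$-stable. Theorem \ref{A} now shows that $X$ is rational.

For the second assertion, apply Example \ref{ex:sharp} with $e=\rho-1$ to Mumford's surface \cite{Mu}. This surface has ample canonical class, $p_g=q=0$, and Picard number one.
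\end{proof}

\section{Tilting equivalences}
We now prove Theorem \ref{C}. Let $\cE$ be a tilting bundle and let $\Phi=\RHom(\cE,-):\bD(X)\to\bD(\sfA)$. We use $\Phi$ to identify the two Grothendieck groups, so that $\theta_\cP=\chi(\cP,-)$. For nef $H$, put
\[ w(H)=\mu^H_{\max}(\cE\otimes\omega_X)-\mu^H_{\min}(\cE).\]
Condition (2) says that $w(H)<0$ for some ample divisor $H$. The function $w$ is positively homogeneous and subadditive on the nef cone. So if it is negative at some real nef class, then it is negative at a real ample class. Being convex, it is continuous on the ample cone, and is then negative at some ample divisor. Thus it is enough to verify (2) for a real nef class.

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
Write the compatible $\theta$ as $\chi(\xi,-)$ with $\xi\in K_0(X)$. Then $\rk\xi=\theta(M_p)=0$. By \eqref{eq:euler},
\[ \theta=s\rk-H\cdot c_1,\qquad\text{where }H=c_1(\xi),\quad s=\chi(\xi,\cO_X).\]
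By Theorem \ref{thm:SI}, for each $p$ there is a map $\phi:\cP_1\to\cP_0$ of weight $m\theta$, $m>0$, that is invertible at $p$. The divisor of $\det\phi$ has class $mH$ and avoids $p$. Hence $H$ is nef.

Fix one such $\phi$. Its cokernel $\cN$ is a torsion sheaf of class $m\xi$, and the resolution by $\phi$ shows that $\Ext^2(\cN,\cE)=\Ext^1(\cE,\cN)=0$. Let $\cQ$ be a torsion-free quotient of $\cE$. Then $\Hom(\cN,\cQ)=0$, and $\Ext^2(\cN,\cQ)$ is a quotient of $\Ext^2(\cN,\cE)=0$. So $\theta(\cQ)\leq0$. Next let $\cF\subset\cE\otimes\omega_X$ be saturated. Then $\Ext^1(\cN,\cF)$ embeds in $\Ext^1(\cN,\cE\otimes\omega_X)=\Ext^1(\cE,\cN)^*=0$. So $\theta(\cF)\geq0$. Together these give
\[ \mu^H_{\max}(\cE\otimes\omega_X)\leq s\leq\mu^H_{\min}(\cE).\]
Only finitely many dimension vectors occur among the submodules of the $M_p$. Therefore $l\theta+\rk$ is also compatible for $l\gg0$. So the same inequalities hold with $s+1/l$ in place of $s$, and $w(H)<0$.
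\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(1) and (3)]
After scaling $H$, choose an integer $s$ with
\[\mu^H_{\max}(\cE\otimes\omega_X)<s<\mu^H_{\min}(\cE).\]
Put $\theta=s\rk-H\cdot c_1$ and $\cB=\cB_{H,s}$. Then $\theta\leq0$ on $\cB$, and both $\cE$ and $\cE\otimes\omega_X[1]$ belong to $\cB$. For $b\in\cB$, Serre duality shows that $\Hom(\cE,b[i])=0$ unless $i=0,1$. By \cite[Lemma 1.1.2]{Po}, the heart $\Phi(\cB)[1]$ is then the tilt of $\rmod\sfA$ at the torsion pair
\[ \bT'=\rmod\sfA\cap\Phi(\cB)[1],\qquad \bF'=\rmod\sfA\cap\Phi(\cB).\]
We have $\theta\leq0$ on $\bF'$ and $\theta\geq0$ on $\bT'$.

Suppose that $b\in\cB$ has $\theta(b)=0$. Then $\cH^0(b)$ has finite length, and $\cF=\cH^{-1}(b)$ is zero or semistable of slope $s$. Hence $\Ext^2(\cE,\cF)=\Hom(\cF,\cE\otimes\omega_X)^*=0$, and so $\Hom(\cE,b[1])=0$. It follows that $\theta$ is positive on the nonzero objects of $\bT'$. Since $\bT'$ is closed under quotients and $\theta\leq0$ on $\bF'$, the class $\bT'$ consists exactly of the modules whose nonzero quotients all have $\theta>0$. This is the torsion class of the weak central charge $\theta+i\ell$, where $\ell$ is the length. This proves (3).

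Each $M_p$ lies in $\bF'$ and has $\theta(M_p)=0$, so it is semistable. Let $M'\subset M_p$ satisfy $\theta(M')=0$. Then $M_p/M'$ has no submodule with $\theta>0$, so it also lies in $\bF'$. We obtain an exact sequence $0\to b'\to\cO_p\to b''\to0$ in $\cB$ with $\Phi(b')=M'$. Here $\cH^{-1}(b')=0$ and $\theta(b')=0$, so $b'$ is a sheaf of finite length. Its torsion-free subsheaf $\cH^{-1}(b'')$ must vanish. Thus $b'$ is a subsheaf of $\cO_p$, and $M'$ is $0$ or $M_p$. This proves (1).
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(2)]
Let $\cB$ be the given tilt of $\coh(X)$. The objects of $\Phi(\cB)$ have cohomology in two fixed consecutive degrees. Since $\Phi(\cE)$ sits in degree $0$ and $\Phi(\cE\otimes\omega_X)$ in degree $2$, we have $\cB\neq\coh(X)$. So $\cB=\cB_{H,s}$ by Lemma \ref{lem:charges}. This heart contains all torsion sheaves. Testing on a point and on a very negative line bundle on a curve shows that the two degrees are $0$ and $1$.

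Consequently $\Hom(\cE,\cF)=0$ for $\cF\in\bF_{H,s}$, and $\Hom(\cG,\cE\otimes\omega_X)=\Ext^2(\cE,\cG)^*=0$ for $\cG\in\bT_{H,s}$. So $\cE\in\bT_{H,s}$ and $\cE\otimes\omega_X\in\bF_{H,s}$. That is, $\mu^H_{\max}(\cE\otimes\omega_X)\leq s<\mu^H_{\min}(\cE)$, and $w(H)<0$.
\end{proof}

\begin{rmk}\label{rmk:obstruction}
Suppose that $\cO(D)$ and $\cO(D')$ are summands of a tilting bundle. The class $K_X+D'-D$ is never effective, because $\Ext^2(\cO(D'),\cO(D))=0$. If a positive multiple of it is effective, then condition (2) fails and there is no compatible $\theta$. Non-effective classes with an effective multiple were also observed by Elagin, Xu, and Zhang \cite{EXZ}, on the surfaces where they found counterexamples to a conjecture of Hille and Perling.
\end{rmk}

\section{Examples from the McKay correspondence}
Let $G=\Z/2$ act on $Z=\mathbb P^1\times\mathbb P^1$ by $(x,y)\mapsto(-x,-y)$, and let $\epsilon$ be the nontrivial character. Let $f:\tilde Z\to Z$ be the blow-up of the four fixed points, and $g:\tilde Z\to X=\tilde Z/G$ the quotient map. Then $X$ is the minimal resolution of $Z/G$. It is a toric surface whose boundary is a cycle of eight curves, in which four $(-2)$-curves $C_1,\dots,C_4$ alternate with four $(-1)$-curves. The map $g$ is branched along the $C_i$, so
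\[ g_*\cO_{\tilde Z}=\cO_X\oplus\cO_X(-\Delta),\qquad 2\Delta\sim C_1+C_2+C_3+C_4.\]
The derived McKay correspondence \cite{KV,BKR}, in the form \cite[Thm 4.1]{KPS}, says that
\[ \Psi=(g_*\mathbf Lf^*(-))^G:\bD(Z)^G\to\bD(X)\]
is an equivalence. It takes equivariant line bundles to line bundles. We have $\Psi(\cO\otimes\epsilon)=\cO(-\Delta)$. Since $f^*\omega_Z$ and $g^*\omega_X$ are both pulled back from $\omega_{Z/G}$, we also have $\Psi(\omega_Z^{-1})=\omega_X^{-1}$. The next two theorems prove Theorem \ref{D}.

\begin{thm}\label{thm:toric}
The surface $X$ has a full strong exceptional collection of eight line bundles that includes $\cO(-\Delta)$ and $\omega_X^{-1}$. Its direct sum $\cE$ has no compatible $\theta$.
\end{thm}
\begin{proof}
Each of $\cO,\cO(1,0),\cO(0,1),\cO(1,1)$ has two linearizations. The resulting eight bundles form a full strong exceptional collection in $\bD(Z)^G$, which we order so that $\cO$ with its trivial linearization comes first. Mutating this object to the other end replaces it, up to shift, by $\omega_Z^{-1}$. We obtain the full exceptional collection
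\[ \cO\otimes\epsilon,\quad\cO(1,0)^\pm,\quad\cO(0,1)^\pm,\quad\cO(1,1)^\pm,\quad\omega_Z^{-1}.\]
It is strong because $\cO(a,b)$ has no higher cohomology for $a,b\geq1$. Now apply $\Psi$. With $D=-\Delta$ and $D'=-K_X$ we have $K_X+D'-D=\Delta$, and $2\Delta$ is effective. So Remark \ref{rmk:obstruction} applies.
\end{proof}

One might still hope to find a compatible $\theta$ after applying an autoequivalence to the tilting bundle. We rule this out by blowing up.

\begin{thm}
Let $X'$ be the blow-up of $X$ at very general points $x_i\in C_i$, $i=1,\dots,4$. There is a tilting bundle $\cE'$ on $X'$ such that no tilting bundle $\cE''$ on $X'$ with $\End(\cE'')\cong\End(\cE')$ has a compatible $\theta$.
\end{thm}
\begin{proof}
We extend the bundle $\cE$ of Theorem \ref{thm:toric} over one blow-up at a time, using universal extensions as in \cite{HP14}. Let $\sigma$ be the blow-up of a point $x$, with exceptional curve $E$. Then $\RHom(\sigma^*\cE,\cO_E(-1))=0$ and $\RHom(\cO_E(-1),\sigma^*\cE)=\cE_x[-1]$, where $\cE_x$ is the fibre at $x$. Form the universal extension
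\[ 0\to\sigma^*\cE\otimes\cE_x^*\to\cF\to\cO_E(-1)\to0.\]
The sheaf $\cF$ is locally free, since it is the preimage in $\sigma^*\cE(E)\otimes\cE_x^*$ of the line subbundle $\cO_E(-1)\cdot\mathrm{id}$ along $E$. The long exact sequences show that the higher Ext groups vanish from $\sigma^*\cE$ to $\cF$, and from $\cF$ to both $\sigma^*\cE$ and $\cO_E(-1)$. So $\sigma^*\cE\oplus\cF$ is a partial tilting bundle. It generates by Orlov's blow-up formula \cite{Or}. After four steps we reach a tilting bundle $\cE'$ on $X'$ that has the pullback of $\cE$ as a summand. Since $K_{X'/X}$ is effective, Remark \ref{rmk:obstruction} shows that $\cE'$ has no compatible $\theta$.

We claim that $X'$ contains no irreducible curve $C$ with $K_{X'}\cdot C=0$. Let $B\subset X$ be the toric boundary. Its strict transform $B'$ is anticanonical. The class $K_{X'}$ has degree $\pm1$ on the components of $B'$ and on the exceptional curves. So $C$ would be disjoint from $B'$, and its image would be a curve in $X$ meeting $B$ only at the $x_i$. That curve cuts out a divisor $\sum m_ix_i$ on $B$, which is nonzero because $X\setminus B$ is affine. For fixed $(m_i)\neq0$, the class of this divisor is a nonconstant function of the $x_i$ with values in a coset of $\Pic^0(B)\cong\C^*$. As $\Pic(X)$ is countable, for very general $x_i$ no such class is restricted from $X$. This proves the claim.

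We finish with the argument of Bondal and Orlov; see \cite[Lemma 4.5, Cor.\ 5.23 and 6.14]{Hu}. An isomorphism $\End(\cE'')\cong\End(\cE')$ gives an autoequivalence $\Theta$ of $\bD(X')$ with $\Theta(\cE')\cong\cE''$. It commutes with the Serre functor, so the cohomology sheaves of $\Theta(\cO_p)$ are unchanged by tensoring with $\omega_{X'}$. Any irreducible curve in their support would have $K_{X'}$-degree zero. Hence the support is finite, and $\Theta(\cO_p)$ is a shift of the structure sheaf of a point. It follows that $\Theta$ is a composition of a shift, an automorphism of $X'$, and a twist by a line bundle. Thus condition (2) of Theorem \ref{C} fails for $\cE''$, because it fails for $\cE'$.
\end{proof}

\end{document}
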